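\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\cPc}{\mathcal{P}^\circ}
\newcommand{\Wc}{W^\circ}
\newcommand{\Mc}{M^\circ}
\newcommand{\as}{\alpha_{stab}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{A short proof of the Bahadur representation\\ for stabilizing score functionals}
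\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Krebs' uniform Bahadur representation for the sample quantiles of exponentially stabilizing scores of a Poisson process. It rests on one exponential inequality, which follows from the Mecke formula when the points are entered into the sum in increasing order of their number of neighbors. No spatial blocking, Bernstein inequality or variance estimate is needed. The proof also improves the general rate, and it shows that the additional density condition behind Krebs' sharper rate can be dropped if the stabilization exponent does not exceed the dimension.
\end{abstract}

\section{Introduction}

Consider $n$ independent observations from a distribution function $F$ with $p$-quantile $\psi_p$, and write $F_n$ and $\psi_{p,n}$ for the empirical counterparts. Bahadur \cite{Bahadur} showed that, if $F$ has a positive density $f$ with bounded derivative near $\psi_p$, then
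\[
 \psi_{p,n}=\psi_p+\frac{p-F_n(\psi_p)}{f(\psi_p)}+O_{a.s.}\big(n^{-3/4}(\log n)^{1/2}(\log\log n)^{1/4}\big).
\]
The exact order of the remainder was found by Kiefer \cite{Kiefer}. Versions for dependent sequences are due to Sen \cite{Sen68,Sen72}, Wu \cite{Wu} and Kulik \cite{Kulik}, among others.

In stochastic geometry the observations are often scores $\xi(y,\cP)$ attached to the points $y$ of a Poisson process $\cP$ on $\R^d$, such as nearest neighbor distances or volumes of Voronoi cells. Their dependence is described by the notion of stabilization of Penrose and Yukich \cite{PY01,PY03}. For scores that stabilize exponentially with exponent $\as$ and are observed in a window of volume $n$, Krebs \cite[Theorem 3.1]{Krebs} proved a uniform Bahadur representation with remainder
\[
 O_{a.s.}\big(n^{-3/4}(\log n)^{\gamma+3d/(4\as)}\big).
\]
Here $\gamma=5/4$ in general, and $\gamma=3/4$ under a second density condition. His proof, the only one we know of, replaces the scores by scores of finite range $r$, cuts the window into unit cubes and sorts these into about $r^d$ classes of independent cubes. Overfull cubes are treated separately, and Bernstein's inequality is applied in each class, with variance estimates that rest on three further lemmas. See \cite[Sections 6 and 8]{Krebs}.

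We keep the reduction to finite range and replace the other steps just listed by the inequality
\begin{equation}\label{E:Intro}
 \log\E\big[e^{\theta S}\big]\le\theta\,|W|\;\E\big[g(0,\cP\cup\{0\})\,e^{\theta DZ}\big],\qquad\theta\in\R.
\end{equation}
Here $S$ counts the Poisson points in a set $W$ at which a $\{0,1\}$-valued score $g$ of range $r$ equals one, $Z$ is the number of points of $\cP\cup\{0\}$ within a distance $s\le r$ of the origin, and $D=(5r/s)^d$. This inequality covers both tails, and it bounds them by an expectation at a single point. Both parts of Krebs' theorem follow from it, and we obtain $\gamma=3/4$ without the second density condition whenever $\as\le d$.

The proof of \eqref{E:Intro} differentiates a Laplace transform and splits the sum into the terms near a given point and the rest. This method goes back to Janson \cite{Janson}. In the language of size bias couplings it was developed by Ghosh and Goldstein \cite{GG}, and the version closest to ours is that of Arratia and Baxendale \cite[Section 4]{AB}. The latter two papers need a bounded coupling. For us this would mean a deterministic bound on the number of nearby terms, which a Poisson process does not provide. We get around this by adding the terms in increasing order of their number of neighbors: when the points with $k$ neighbors are added, no ball of radius $2r$ contains more than $Dk$ terms. Ordering by degree is an old device in graph theory, but we have not seen it used for this purpose. Other approaches to unbounded couplings and to Poisson functionals can be found in \cite{CGJ,BP}. The remaining two steps are classical: a grid argument as in \cite{Bahadur}, and a direct inversion of the empirical distribution function in the spirit of Ghosh \cite{JKGhosh}.

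\medskip
We use the following notation. The space of locally finite subsets of $\R^d$, with its usual $\sigma$-field, is $\bN$, and $\cX(A)=\#(\cX\cap A)$ for $\cX\in\bN$. The closed Euclidean ball with center $y$ and radius $t$ is $B(y,t)$, and $|A|$ is the Lebesgue measure of $A$. Throughout, $\cP$ is a Poisson process of unit intensity on $\R^d$ and $\cP^y=\cP\cup\{y\}$. A distribution function and its measure are denoted by the same letter. The constants implied by $\lesssim$ and $O(\cdot)$ are deterministic and do not depend on $n$ or on the points, sets and levels $p$ under consideration. Finally, $Y_n=O_{a.s.}(u_n)$ means that there is a constant $C$ such that almost surely $|Y_n|\le Cu_n$ for all large $n$.

Section~\ref{S:Model} describes the setting and Section~\ref{S:Results} states the theorem. The proof is in Section~\ref{S:Proofs}. It uses the Mecke formula and a packing bound, both recorded in Section~\ref{S:Tools}, and no result from \cite{Krebs}.

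\section{Scores, distribution functions and quantiles}\label{S:Model}

The setting is that of \cite[Section 2]{Krebs}. A score is a measurable map $\xi\colon\R^d\times\bN\to\R$ that is translation invariant, i.e., $\xi(y,\cX)=\xi(0,\cX-y)$. A measurable map $R\colon\R^d\times\bN\to[0,\infty]$ is a \emph{radius of stabilization} if the points outside $B(y,R(y,\cX))$ do not affect the score at $y\in\cX$. All we use of this is that
\begin{equation}\label{E:Stab1}
 \xi(y,\cX\cap V)=\xi(y,\cX)\quad\text{for each bounded Borel set } V\supseteq B(y,R(y,\cX)).
\end{equation}
The score is \emph{exponentially stabilizing} if, for positive constants $C_{stab}$, $c_{stab}$ and $\as$,
\begin{equation}\label{E:Stab2}
 \p\big(R(0,\cP^0)\ge u\big)\le C_{stab}\exp(-c_{stab}u^{\as}),\qquad u\ge0.
\end{equation}
Write $\xi^0=\xi(0,\cP^0)$ for the typical score. With $Y$ uniform on $B(0,\sqrt d)$ and independent of $\cP$, put
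\[
 F(x)=\p(\xi^0\le x),\qquad F^e(x)=\p\big(\xi(0,\cP\cup\{0,Y\})\le x\big).
\]
Fix $c^*\ge4/c_{stab}$ and let
\begin{equation}\label{E:r}
 r=r_n=(c^*\log n)^{1/\as}.
\end{equation}
The observation window and its inner part are
\[
 W_n=[-n^{1/d}/2,\,n^{1/d}/2]^d,\qquad \Wc_n=[-n^{1/d}/2+r,\,n^{1/d}/2-r]^d.
\]
Note that $|\Wc_n|\le n$ and $|\Wc_n|/n\to1$. Set $\cP_n=\cP\cap W_n$, $\cPc_n=\cP\cap\Wc_n$ and $\Mc_n=\#\cPc_n$. The empirical distribution function of the scores is
\[
 \wh F_n(x)=\frac1{\Mc_n}\sum_{y\in\cPc_n}\ind{\xi(y,\cP_n)\le x},
\]
with $\wh F_n=0$ if $\Mc_n=0$. The quantiles are $\psi_p=\inf\{x:F(x)\ge p\}$ and $\wh\psi_{p,n}=\inf\{x:\wh F_n(x)\ge p\}$.

\begin{remark}
Property \eqref{E:Stab1} is part of the usual meaning of stabilization, and it is how stabilization enters the proofs in \cite{Krebs}; see for instance Lemma 8.2 there. The display \cite[(2.2)]{Krebs} mentions only the addition of points, but it has to be read as including \eqref{E:Stab1}. Indeed, the score
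\[
 \min\{\operatorname{dist}(y,\cX\setminus\{y\}),1\}+\ind{\cX\text{ is finite and meets }B(y,2)\setminus B(y,1)}
\]
satisfies that display with $R=1$ for infinite and $R=2$ for finite $\cX$, and for this score $\wh F_n$ does not even converge to $F$.
\end{remark}

\section{Main results}\label{S:Results}

\begin{theorem}[Uniform Bahadur representation]\label{T:Main}
Let the score be translation invariant and exponentially stabilizing, and let $r$ be given by \eqref{E:r}. Let $0<p_0\le p_1<1$, $\epsilon>0$ and $\fP=(\psi_{p_0}-\epsilon,\psi_{p_1}+\epsilon)$. Suppose that on $\fP$ the function $F$ has a density $f$ with $\inf_{\fP}f>0$ and $\sup_{\fP}|f'|<\infty$.
\begin{itemize}
\item[(i)] We have
\begin{equation}\label{E:Main}
 \sup_{p\in[p_0,p_1]}\Big|\wh\psi_{p,n}-\psi_p-\frac{p-\wh F_n(\psi_p)}{f(\psi_p)}\Big|
 =O_{a.s.}\big(n^{-3/4}(\log n)^{\gamma+3d/(4\as)}\big)
\end{equation}
for $\gamma=\frac34+\frac12\max\{1-d/\as,\,0\}$, and hence for $\gamma=5/4$.
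\item[(ii)] If moreover $F^e$ has a density that is bounded on $\fP$, then \eqref{E:Main} holds for $\gamma=3/4$.
\end{itemize}
\end{theorem}

Part (i) with $\gamma=5/4$, together with part (ii), is \cite[Theorem 3.1]{Krebs}. The smaller value of $\gamma$ in (i) is a by-product of our proof.

\subsection{The density condition on $F^e$}

If $\as\le d$, part (i) already gives $\gamma=3/4$, so the condition on $F^e$ need not be checked. The nearest neighbor and Voronoi examples of \cite[Section 3.1]{Krebs} all have $\as=d$. For the volume of the fundamental region of a Voronoi cell, for instance, only the hypotheses of (i) are verified there. The logarithmic factor in the remainder for this score drops from $(\log n)^2$ to $(\log n)^{3/2}$.

\section{Proofs of the results in Section~\ref{S:Results}}\label{S:Proofs}

We begin with the exponential inequality \eqref{E:Intro}.

\begin{proposition}\label{P:Laplace}
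Let $0<s\le r$ and let $W\subseteq\R^d$ be a bounded Borel set. Let $g$ be a $\{0,1\}$-valued score such that $g(y,\cX)$ depends only on $y$ and $\cX\cap B(y,r)$. Put
\[
 S=\sum_{y\in\cP\cap W}g(y,\cP),\qquad D=(5r/s)^d,\qquad Z=1+\cP(B(0,s)).
\]
Then $\log\E[e^{\theta S}]\le\theta\,|W|\,\E[g(0,\cP^0)e^{\theta DZ}]$ for all $\theta\in\R$.
\end{proposition}

\begin{proof}
Let $g_k(y,\cX)=g(y,\cX)\ind{\cX(B(y,s))=k}$ and $S_k=\sum_{y\in\cP\cap W}g_k(y,\cP)$, so that $S=\sum_{k\ge1}S_k$. We add the $S_k$ one at a time. Fix $k$, and for $t\in[0,1]$ set
\[
 T(\cX)=\sum_{z\in\cX\cap W}(g_1+\dots+g_{k-1}+tg_k)(z,\cX),\qquad \phi(t)=\E\big[e^{\theta T(\cP)}\big].
\]
Let $T_y$ be the part of this sum that comes from the points $z\notin B(y,2r)$. Then $T_y(\cX)$ depends only on $\cX\setminus B(y,r)$. Hence $T_y(\cP^y)=T_y(\cP)$, and this variable is independent of $g_k(y,\cP^y)$. Only points $z$ with $\cX(B(z,s))\le k$ contribute to $T$, each at most $1$, so Lemma~\ref{L:Packing} gives
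\[
 T\le T_y+Dk,\qquad T_y\le T.
\]
The function $u\mapsto\theta e^{\theta u}$ is nondecreasing whatever the sign of $\theta$. By the Mecke formula and these two inequalities,
\begin{align*}
 \phi'(t)&=\E\big[S_k\,\theta e^{\theta T(\cP)}\big]
 =\int_W\E\big[g_k(y,\cP^y)\,\theta e^{\theta T(\cP^y)}\big]\diff y\\
 &\le\int_W\E[g_k(y,\cP^y)]\;\E\big[\theta e^{\theta(T_y(\cP)+Dk)}\big]\diff y
 \le\theta e^{\theta Dk}\,\E[S_k]\,\phi(t).
\end{align*}
Dividing by $\phi(t)$ and integrating over $[0,1]$, we get
\[
 \log\E\big[e^{\theta(S_1+\dots+S_k)}\big]-\log\E\big[e^{\theta(S_1+\dots+S_{k-1})}\big]
 \le\theta e^{\theta Dk}\,|W|\,\E\big[g(0,\cP^0)\ind{Z=k}\big].
\]
Now sum over $k$. The differentiation and the passage to the limit are justified by dominated convergence, because $S\le\cP(W)$ and Poisson variables have all exponential moments.
\end{proof}

From now on the assumptions of Theorem~\ref{T:Main} are in force, $n$ is large, and
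\[
 L=\log n,\qquad\kappa=d/\as,\qquad\text{so that } r^d=(c^*L)^\kappa.
\]
Let $\xi_r(y,\cX)=\xi(y,\cX\cap B(y,r))$ and $\xi_r^0=\xi_r(0,\cP^0)$. By \eqref{E:Stab1}--\eqref{E:r},
\begin{equation}\label{E:Trunc}
 \p(\xi^0_r\ne\xi^0)\le\p\big(R(0,\cP^0)>r\big)\le C_{stab}\,n^{-4}.
\end{equation}
For a Borel set $J\subseteq\R$ define
\[
 S_n(J)=\sum_{y\in\cPc_n}\ind{\xi_r(y,\cP)\in J},\qquad\Delta_n(J)=S_n(J)-|\Wc_n|\,F(J).
\]

\begin{proposition}\label{P:Tail}
Let $s\in\{\sqrt d,r\}$, let $D$ and $Z$ be as above, and put $K=L+20|B(0,s)|$. There is an $n_0$ such that for all $n\ge n_0$ and all Borel sets $J$,
\[
 \p\big(|\Delta_n(J)|>8\sqrt{nLv}\,\big)\le2n^{-4},\quad\text{where }
 v=v_s(J)=n^{-1/2}+D\,\E\big[\min\{Z,K\}\ind{\xi^0\in J}\big].
\]
\end{proposition}

\begin{proof}
Let $\theta=\pm\sqrt{L/(nv)}$. Then $|\theta|\le n^{-1/4}L^{1/2}$, while $D$ and $K$ are bounded by powers of $L$. So $|\theta|DK\le1$ for large $n$. Distinguishing the cases $Z\le K$ and $Z>K$, we find
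\[
 Ze^{|\theta|DZ}\le e\min\{Z,K\}+e^{3Z-K}.
\]
Moreover $\E[e^{3Z-K}]\le e^3/n$, because $Z-1$ is Poisson with mean $|B(0,s)|$ and $e^3-1<20$. Apply Proposition~\ref{P:Laplace} to $S=S_n(J)$, whose mean is $|\Wc_n|\,\p(\xi_r^0\in J)$. With $|e^u-1|\le|u|e^{|u|}$ and \eqref{E:Trunc}, we obtain for large $n$
\begin{align*}
 \log\E\big[e^{\theta(S-\E S)}\big]
 &\le n\theta^2D\,\E\big[Ze^{|\theta|DZ}\ind{\xi_r^0\in J}\big]\\
 &\le n\theta^2\big(ev+eC_{stab}DKn^{-4}+e^3Dn^{-1}\big)\le3n\theta^2v=3L.
\end{align*}
Markov's inequality gives $\p(\theta(S-\E S)\ge7L)\le n^{-4}$ for both signs of $\theta$, and $L/|\theta|=\sqrt{nLv}$. Finally, $\Delta_n(J)$ differs from $S-\E S$ by at most $C_{stab}n^{-3}\le\sqrt{nLv}$, again by \eqref{E:Trunc}.
\end{proof}

Three bounds on $v$ will be used. If $s=\sqrt d$, then $D\lesssim L^\kappa$ and $\E Z\lesssim1$, so
\begin{equation}\label{E:vGlobal}
 v_{\sqrt d}(J)\lesssim L^\kappa\quad\text{for all }J.
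\end{equation}
Next let $J\subseteq\fP$ be an interval. Since $f'$ is bounded on $\fP$, so is $f$, and $F(J)\lesssim|J|$. We claim that
\begin{equation}\label{E:vLocal}
 v_s(J)\lesssim n^{-1/2}+L^\beta|J|,\qquad\text{where }
 (s,\beta)=\begin{cases}(r,\max\{1,\kappa\})&\text{in case (i)},\\ (\sqrt d,\kappa)&\text{in case (ii)}.\end{cases}
\end{equation}
In case (i) this holds because $D=5^d$ and $K\lesssim L^\beta$. In case (ii) it holds because $D\lesssim L^\kappa$ and, by the Mecke formula,
\[
 \E\big[Z\ind{\xi^0\in J}\big]=F(J)+|B(0,\sqrt d)|\,F^e(J)\lesssim|J|.
\]
From here on the two cases are treated together. Put
\[
 a_n=n^{-1/2}L^{(1+\kappa)/2},\qquad
 b_n=\big(a_nL^{1+\beta}/n\big)^{1/2}=n^{-3/4}L^{3/4+(\beta-\kappa)/2+3\kappa/4}.
\]
In both cases $b_n$ is the rate claimed in \eqref{E:Main}. Note that $1/n\le a_n^2=o(b_n)$ and $b_n=o(a_n)$.

\begin{proposition}\label{P:Osc}
Let $G_n=\wh F_n-F$ and $I=[\psi_{p_0}-\epsilon/2,\psi_{p_1}+\epsilon/2]$. Almost surely, for all large $n$ and all $x,x'\in I$,
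\begin{equation}\label{E:Osc}
 |G_n(x)|\lesssim a_n,\qquad|G_n(x')-G_n(x)|\lesssim b_n\big(1+|x'-x|/a_n\big).
\end{equation}
\end{proposition}

\begin{proof}
If $y\in\cPc_n$ and $R(0,\cP-y)\le r$, then $\xi(y,\cP_n)=\xi(y,\cP)=\xi_r(y,\cP)$ by \eqref{E:Stab1}, since $B(y,r)\subseteq W_n$. By the Mecke formula and \eqref{E:Trunc}, the expected number of other points in $\cPc_n$ is at most $C_{stab}n^{-3}$. So almost surely there are none for large $n$.

Divide $I$ into $n$ equal parts, and consider the $O(n^2)$ sets $\R$, $(-\infty,x]$ and $(x,x']$, where $x<x'$ run through the grid points. By Proposition~\ref{P:Tail}, the bounds \eqref{E:vGlobal} and \eqref{E:vLocal}, and the Borel--Cantelli lemma, almost surely for large $n$
\[
 |\Delta_n(J)|\lesssim na_n\ \text{ for all these sets},\qquad
 |\Delta_n(J)|\lesssim nb_n\sqrt{1+|J|/a_n}\ \text{ for the bounded ones}.
\]
In particular $\Mc_n=|\Wc_n|+\Delta_n(\R)\ge n/2$ for large $n$, and
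\[
 \wh F_n(J)-F(J)=\frac{S_n(J)}{\Mc_n}-F(J)=\frac{\Delta_n(J)-F(J)\Delta_n(\R)}{\Mc_n}.
\]
This proves \eqref{E:Osc} at the grid points, because $F(J)a_n\lesssim|J|a_n\lesssim b_n|J|/a_n$ for bounded $J$.

If $x$ lies between the consecutive grid points $x^-$ and $x^+$, then monotonicity of $\wh F_n$ and boundedness of $f$ give
\[
 G_n(x^-)-O(1/n)\le G_n(x)\le G_n(x^+)+O(1/n).
\]
As $1/n=o(b_n)$, both estimates extend to all of $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Take $n$ large and such that \eqref{E:Osc} holds. Let $p\in[p_0,p_1]$. Since $F$ is continuous on $\fP$, we have $F(\psi_p)=p$. Put
\[
 x_p=\psi_p+\frac{p-\wh F_n(\psi_p)}{f(\psi_p)}=\psi_p-\frac{G_n(\psi_p)}{f(\psi_p)}.
\]
If $|x-x_p|\le a_n$, then $|x-\psi_p|\lesssim a_n$ by the first estimate in \eqref{E:Osc}, and so $x\in I$. Taylor's formula and the second estimate in \eqref{E:Osc} then yield
\begin{align*}
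 \wh F_n(x)=F(x)+G_n(x)&=p+f(\psi_p)(x-\psi_p)+G_n(\psi_p)+O(a_n^2+b_n)\\
 &=p+f(\psi_p)(x-x_p)+O(b_n).
\end{align*}
Let $Cb_n$, with $C>0$, bound the last error term, and set $h=2Cb_n/\inf_{\fP}f$. Then $h\le a_n$ for large $n$, and therefore
\[
 \wh F_n(x_p-h)<p<\wh F_n(x_p+h).
\]
Hence $|\wh\psi_{p,n}-x_p|\le h$ for all $p\in[p_0,p_1]$, which is \eqref{E:Main}.
\end{proof}

\section{Two auxiliary results}\label{S:Tools}

\begin{lemma}[Mecke formula {\cite[Theorem 4.1]{LP}}]
For every measurable $h\colon\R^d\times\bN\to[0,\infty]$,
\[
 \E\Big[\sum_{y\in\cP}h(y,\cP)\Big]=\int_{\R^d}\E[h(y,\cP^y)]\diff y.
\]
In particular, if $h$ is translation invariant and $W$ is a Borel set, the sum over $y\in\cP\cap W$ has mean $|W|\,\E[h(0,\cP^0)]$.
\end{lemma}

\begin{lemma}\label{L:Packing}
Let $0<s\le r$, $k\ge1$, $y\in\R^d$ and $\cX\in\bN$. At most $(5r/s)^dk$ points $z\in\cX\cap B(y,2r)$ satisfy $\cX(B(z,s))\le k$.
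\end{lemma}

\begin{proof}
Among these points choose a maximal subset with mutual distances greater than $s$. The balls of radius $s/2$ around the chosen points are disjoint and lie in $B(y,5r/2)$, so at most $(5r/s)^d$ points are chosen. By maximality, the balls of radius $s$ around them cover all the points in question, and each of these balls contains at most $k$ points of $\cX$.
\end{proof}

\end{document}
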